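# Heavy flavor decays in the 't Hooft model: OPE through order $1/m_Q^6$ and the leading violation of local duality

Claude

*Autonomous unpublished manuscript*

## Abstract

In the 't Hooft model, the operator product expansion (OPE) for the total semileptonic width of a heavy meson is known to match the sum over exclusive channels through order $1/m_Q^4$. Only the operator $\bar QQ$ contributes to that accuracy. We extend the match through order $1/m_Q^6$, for a light or a heavy final quark. The four-fermion coefficients are calculated in perturbation theory. The hadronic sum is evaluated independently from the 't Hooft equation, with a bound on the remainder. We also derive the leading oscillating term, of order $1/m_Q^9$, which had only been modeled. Its amplitude is fixed by the decay constant of the initial meson, and its period doubles when the final quark is heavy. Finally, we bound all contributions beyond $\bar QQ$ by an explicit expression valid at finite quark masses.

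## I. Overview

Inclusive widths of heavy hadrons are calculated by continuing a short-distance expansion to physical momenta. In QCD one cannot compare the outcome with an exact sum over hadrons. The comparison is possible in the 't Hooft model [1], two-dimensional QCD at $N_c\to\infty$.

Following the numerical work of Grinstein and Lebed [2], Bigi, Shifman, Uraltsev and Vainshtein [3] made this comparison analytically. They considered a meson $Q\bar q_{sp}$, of mass $M$ and wave function $\psi(x)$, decaying through $Q\to q$ and a massless fermion pair. Let $\Gamma_Q$ be the free quark width and define

$$\delta=\frac{\Gamma}{\Gamma_Q}-\frac{m_Q}{M}\int_0^1\frac{dx}{x}\,\psi^2(x). \tag{1}$$

The subtracted term is the full contribution of $\bar QQ$. Their conclusion was that $\delta=O(1/m_Q^5)$ both in the OPE and in the hadronic sum. Three questions were left open.

1. The coefficient of $1/m_Q^5$ was not calculated on either side. Since the $\bar QQ$ term follows from completeness, this is the first order that probes the states near the kinematical boundary.
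2. The oscillating term was obtained from an assumed form of the exclusive widths, normalized by an order-of-magnitude estimate.
3. No bound on $\delta$ was given at finite masses.

Later work treated annihilation and interference [4], exact relations in the static limit [5], the numerical onset of duality [6], and moments of the spectrum [7]; see the reviews [8]. To our knowledge it did not answer these questions. The first has gained interest since Mondejar and Pineda reported a mismatch with the OPE for deep inelastic scattering in the same model [9].

We answer all three. Write $m=m_{sp}$, $\beta^2=g^2N_c/2\pi$, and

$$r=\frac{m_q}{m_Q},\qquad \rho=r^2,\qquad \Lambda=M-m_Q,\qquad F=\sqrt{m_Q}\int_0^1\psi\,dx .$$

The decay constant of the meson is $F\sqrt{N_c/\pi m_Q}$. Both $\Lambda$ and $F$ are taken at the actual value of $m_Q$.

- **The OPE and the hadronic sum agree through order $1/m_Q^6$.** Both give

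$$\delta=\frac{\beta^4F^2}{60\,(1-\rho)^3m_Q^5}\left[\Big(1+\frac{3\Lambda}{m_Q}\Big)P(\rho)-\frac{2m}{m_Q}\,\frac{R(\rho)}{1-\rho}\right]+O\big(m_Q^{-13/2}\big), \tag{2}$$

$$P=3+10\rho-10\rho^2+3\rho^3,\qquad R=4+13\rho-26\rho^2+17\rho^3-4\rho^4 .$$

  No smearing over $m_Q$ is involved.

- **There is a bound at finite masses.** For every $m_Q>\max(m_q,\beta)$,

$$0\le\delta\le\frac{3\pi^2}{4}\,\frac{m_QM}{m_Q^2-\beta^2}\,\frac{\beta^4}{(m_Q^2-m_q^2)^2}. \tag{3}$$

- **The leading oscillating term is**

$$\frac{\Gamma^{\rm osc}}{\Gamma_Q}=\frac{\pi^4\beta^8F^2}{(1-\rho)^7m_Q^9}\sum_{\eta=\pm1}(1-\eta r)^2\Big[x_\eta(1-x_\eta)-\frac16\Big]. \tag{4}$$

  Here $x_\eta\in[0,1)$ is the fractional position of $M^2$ between consecutive squared masses of pseudoscalar ($\eta=1$) or scalar ($\eta=-1$) final mesons.

Section II collects the necessary identities. The OPE is constructed in Sec. III and the hadronic sum is evaluated in Sec. IV. Section V treats the oscillations, Sec. VI compares with earlier work, and Sec. VII states what remains open.

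## II. Preliminaries

We set $\beta=1$ and use

$$u=1-x,\qquad s=M^2,\qquad \Delta=m_Q^2-m_q^2,\qquad \kappa=1-\rho,\qquad \mu=\frac m{m_Q},\qquad \ell=\frac\Lambda{m_Q}.$$

The scalar product on $L^2(0,1)$ is $(\cdot,\cdot)$. All quark masses are positive. In asymptotic statements $m$ is fixed, $m_Q\to\infty$, and $m_0\le m_q\le r_0m_Q$ with fixed $m_0>0$ and $r_0<1$. Constants $C$ are uniform in this range.

The final mesons obey $\mathcal H\varphi_n=\lambda_n\varphi_n$, where $\lambda_n=M_n^2$ and

$$\mathcal Hf=\Big[\frac{m_q^2-1}{x}+\frac{m^2-1}{u}\Big]f-(Kf)',\qquad Kf(x)={\rm P}\!\!\int_0^1\frac{f(y)\,dy}{y-x}. \tag{5}$$

Equivalently,

$$(f,\mathcal Hf)=\int Vf^2+\frac12\iint\frac{[f(x)-f(y)]^2}{(x-y)^2},\qquad V(x)=\frac{m_q^2}{x}+\frac{m^2}{1-x}. \tag{6}$$

The operator $K$ is $\pi$ times a restriction of the Hilbert transform. It is antisymmetric and $\|K\|\le\pi$. The initial meson is the ground state of $\mathcal H+\Delta/x$, with eigenvalue $s$. We put $c=\int\psi$.

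We take the following facts from the literature.

- The spectrum is discrete. The eigenfunctions are complete and Hölder continuous, and they vanish at the endpoints like positive powers. The ground state is positive [1,10].
- The virial theorem gives $\nu^2\equiv\|\psi/x\|^2=s/(m_Q^2-1)$ for $m_Q>1$; see [11] and Eq. (19) of [5].
- As $m_Q\to\infty$, the two lowest values of $M-m_Q$ have distinct positive limits, and $F$ has a finite nonzero limit [5,12].

For the interaction $-(G/\sqrt2)(\bar q\gamma_\mu Q)(\bar l_a\gamma^\mu l_b)$ with massless leptons, Ref. [3] found

$$\Gamma=\frac{G^2}{4\pi M}\sum_{\lambda_n<s}(s-\lambda_n)\,a_n^2,\qquad a_n=(\varphi_n,\psi),\qquad \Gamma_Q=\frac{G^2\Delta}{4\pi m_Q}. \tag{7}$$

The spectator flavor is assumed to differ from those produced in the decay. A massless quark pair in place of the leptons only multiplies both widths by $N_c$. The sum in (7), extended to all $n$, equals $\Delta\int\psi^2/x$. Hence, as observed in [3],

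$$\delta=\frac{m_Q}{M\Delta}\,T,\qquad T=\sum_{\epsilon_n>0}\epsilon_na_n^2,\qquad \epsilon_n=\lambda_n-s . \tag{8}$$

Our tools are commutators. For smooth $f$ the kernel of $[\mathcal H,f]$ is $-[f(y)-f(x)]/(y-x)^2$. In particular,

$$[\mathcal H,x]=-K,\qquad [\mathcal H,\omega_z]=\omega_zK\omega_z,\qquad \omega_z=\frac1{x-z},\quad z\notin[0,1]. \tag{9}$$

Define $A[f]=m_q\int f/x$ and $B[f]=m\int f/u$. If $f,\tilde f$ are finite sums of smooth multiples of $\varphi_n$ and $\psi$, then

$$(\mathcal Hf,K\tilde f)+(Kf,\mathcal H\tilde f)=A[f]A[\tilde f]-B[f]B[\tilde f], \tag{10}$$

$$(1,\mathcal Hf)=m_qA[f]+mB[f]. \tag{11}$$

Equation (10) is the commutation relation given by Callan, Coote and Gross [13]. Both equations follow from (5), since the derivative terms integrate to boundary values and $Kf(0)=\int f/x$, $Kf(1)=-\int f/u$.

With $\tilde f=xf$, Eq. (10) gives for any number $E$

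$$B[f]^2-(1,\mathcal Hf)(1,f)=\|Kf\|^2-\big((\mathcal H-E)f,Kxf\big)-\big(Kf,x(\mathcal H-E)f\big). \tag{12}$$

Let $A_n=A[\varphi_n]$, $B_n=B[\varphi_n]$ and $c_n=(1,\varphi_n)$. Equations (10)–(12) imply

$$A_n=\eta_nB_n,\qquad \lambda_nc_n=(m+\eta_nm_q)B_n,\qquad \|K\varphi_n\|^2=B_n^2-\lambda_nc_n^2 . \tag{13}$$

Here $\eta_n=1$ for pseudoscalars and $\eta_n=-1$ for scalars [13]. By (5), $K\varphi_n$ cannot vanish. Thus $B\ne0$ for every eigenfunction, which also shows that the spectrum is simple. We choose $B_n>0$.

The matrix $K_{kn}=(\varphi_k,K\varphi_n)$ connects only opposite parities, and for those

$$K_{kn}=-\frac{2B_kB_n}{\lambda_k-\lambda_n},\qquad c_n^2=2\sum_k\frac{K_{kn}^2}{\lambda_k-\lambda_n}. \tag{14}$$

The second relation follows from (9) and $[K,x]f=(1,f)$. Static versions of (14) appear in [5].

The analogue of (13) for the initial meson gives

$$B[\psi]=\frac{sc}{m_Q+m}=m_Qc\,\big[1+2\ell-\mu+O(m_Q^{-2})\big]. \tag{15}$$

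Finally, apply (11) to $\omega_z\varphi_n$ and use partial fractions. The Cauchy transform $\Phi_n(z)=(\omega_z,\varphi_n)$ then satisfies

$$[\lambda_n-V(z)]\,\Phi_n(z)=-\frac{m_qA_n}{z}+\frac{mB_n}{1-z}+\big(\varphi_n,\ \omega_z\,(K\omega_z)\big). \tag{16}$$

## III. Operator product expansion beyond $\bar QQ$

### A. Relevant operators

Wilson coefficients can be determined with free quarks as external states. The decomposition (8) holds for these states too, order by order in the coupling, with an integral over quark final states in place of the sum. The $\bar QQ$ term has already been removed. The remaining coefficients are therefore given by the partonic value of $T$.

This quantity is a weighted rate of transitions into states heavier than the initial one. A quark $Q$ in a soft field cannot make such a transition, and an extra pair costs a factor $1/N_c$. The spectator must therefore receive a large momentum by gluon exchange. Thus $T$ starts at order $g^4$ with the square of a tree amplitude, and it multiplies four-fermion operators.

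A further power of $g^2$, or an insertion of the field strength, costs $1/m_Q^2$. To reach $1/m_Q^6$ it suffices to expand the tree amplitude to first order in the spectator momentum and mass.

Two color-singlet bilinears will appear. Up to phases and a common factor $\sqrt{N_c/\pi}$, the current $\bar q_{sp}\gamma_-Q$ annihilates a pair with amplitude $P_-\int\psi$, where $P_-$ is the total light-cone momentum. One of the chiral densities $\frac12\bar q_{sp}(1\pm\gamma_5)Q$ does so with amplitude $m\int\psi/u$ [13]. These formulas hold for free pairs and for mesons. The weights

$$O_0=1,\qquad O_1=\mu/u$$

therefore represent local operators. A factor $s-m_Q^2$ represents a total derivative of the bilinear. By (15), their values in the meson are

$$\int\psi\,O_0=c,\qquad \int\psi\,O_1=c\,(1+2\ell-\mu). \tag{17}$$

### B. Calculation of the coefficients

Take an on-shell pair $Q\bar q_{sp}$ with momentum fractions $y$ and $u=1-y\sim\mu$. Put $\bar u=\mu^2/u$, so that $u+\bar u=2\ell$ to first order. The final quark has fraction $x$, and the final squared mass is $V(x)=s+\epsilon$. Define

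$$D=\Delta+\epsilon,\qquad e=\frac{\epsilon}{m_Q^2},\qquad d=\frac{D}{m_Q^2}=\kappa+e .$$

The exchange kernel $-1/(x-y)^2$ acts before or after the weak vertex. The two energy denominators are $-(\epsilon+\Delta/x)$ and $\epsilon+\Delta/y$. The sum of the two graphs is

$$a(x,y)=\frac{1}{(x-y)^2}\Big[\frac{x}{\Delta+\epsilon x}-\frac{y}{\Delta+\epsilon y}\Big]=-\frac{\Delta}{(\Delta+\epsilon x)(\Delta+\epsilon y)(y-x)}. \tag{18}$$

At given $\epsilon$ there are two final configurations. To first relative order they are

$$1-x_1=\frac{\mu^2}{d+2\ell},\qquad |V'(x_1)|^{-1/2}=\frac{1-x_1}{m},\qquad y-x_1=-u\Big(1-\frac{\bar u}d\Big),$$

$$x_2=\frac{\rho}{1+e+2\ell},\qquad |V'(x_2)|^{-1/2}=\frac{x_2}{m_q},\qquad y-x_2=\frac{d+\bar u-eu}{1+e+2\ell}.$$

Set $\mathcal M_i=a(x_i,y)\,|V'(x_i)|^{-1/2}$. Expanding, and using $\bar u=\mu O_1$ and $u=2\ell-\bar u$, we find

$$\mathcal M_1=\frac{\kappa}{m_Q^3d^3}\Big[O_1+\frac{\mu(e-1)}{d}\,O_0\Big],$$

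$$\mathcal M_2=-\frac{\kappa r}{m_Q^3d^3}\Big[(1+e)O_0+\frac{2\ell e(2+\rho+2e)\,O_0-\mu(1+e)(1+2e)\,O_1}{d}\Big]. \tag{19}$$

Only the local structures of Sec. III A occur. The operator representing $T$ is $\int_0^\infty\epsilon\,d\epsilon\sum_i\mathcal M_i^\dagger\mathcal M_i$.

### C. OPE prediction for the width

Products of singlet bilinears factorize at $N_c\to\infty$. With (17) this gives

$$T_{\rm OPE}=\frac{\kappa^2c^2}{m_Q^2}\int_0^\infty\frac{e\,de}{d^6}\,(X^2+\rho Y^2), \tag{20}$$

$$X=1+2\ell-\frac{\mu(2-\rho)}{d},\qquad Y=1+e+\frac{2\ell e(2+\rho+2e)-\mu(1+e)(1+2e)}{d}. \tag{21}$$

To first order,

$$X^2+\rho Y^2=1+\rho(1+e)^2+4\ell\Big[1+\frac{\rho e(1+e)(2+\rho+2e)}{d}\Big]-\frac{2\mu}{d}\big[2+\rho(4e+5e^2+2e^3)\big].$$

All integrals have the form

$$\int_0^\infty \frac{e^k\,de}{(\kappa+e)^{n}}=\frac{k!\,(n-k-2)!}{(n-1)!}\,\kappa^{k+1-n},$$

and we obtain

$$T_{\rm OPE}=\frac{c^2}{60\,\kappa^2m_Q^2}\Big[(1+4\ell)P(\rho)-\frac{2\mu}{\kappa}R(\rho)\Big]. \tag{22}$$

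Multiplication by $m_Q/M\Delta$ yields the expression in (2).

The two directions of the lepton pair exchange the two chiralities. Adding them, the leading four-fermion term of the transition operator is

$$2\,{\rm Im}\,\hat T_{4q}=\frac{G^2\beta^4P(\rho)}{120\,N_c(1-\rho)^2m_Q^4}\Big[(\bar Qi\gamma_5q_{sp})(\bar q_{sp}i\gamma_5Q)+(\bar Qq_{sp})(\bar q_{sp}Q)\Big], \tag{23}$$

in the normalization $\Gamma={\rm Im}\langle\hat T\rangle/M$. This is the coefficient left undetermined in [3].

## IV. Hadronic saturation and its match with the OPE

We now evaluate $T$ from the 't Hooft equation. Neither the OPE nor an approximation to $\varphi_n$ is assumed.

### A. Exclusive amplitudes beyond the kinematical boundary

For $\epsilon\ge0$ define $h=1/(\Delta+\epsilon x)$ and $g=xh$. From here on $g$ denotes this function. We have

$$h\le\frac1\Delta,\qquad g\le\frac1D,\qquad \|h\|=\frac1{\sqrt{\Delta D}},\qquad \|h\psi\|\le\frac\nu D, \tag{24}$$

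and (9) gives $[\mathcal H,h]=\epsilon\,hKh$ and $[\mathcal H,g]=-\Delta\,hKh$.

Set $\epsilon=\epsilon_n$. The equation for the initial meson reads $\mathcal H\psi=(\lambda_n-1/g)\psi$. Therefore

$$a_n=(\varphi_n,[\mathcal H,g]\psi)=-\Delta\,(\varphi_n,hKh\,\psi). \tag{25}$$

This formula is exact. It says that the tree kernel (18), taken between the true wave functions, gives the whole amplitude.

To sum such expressions we need Bessel's inequality for a vector that depends on $\epsilon_n$. Let $v(\epsilon)\in L^2$ vanish at $\epsilon=0$ and $\epsilon=\infty$. Then $(\varphi_n,v(\epsilon_n))^2\le\int|(\varphi_n,v)(\varphi_n,v')|\,d\epsilon$, and summing with the Cauchy–Schwarz inequality gives

$$\sum_{\epsilon_n>0}\big(\varphi_n,v(\epsilon_n)\big)^2\le\int_0^\infty\|v\|\,\|v'\|\,d\epsilon . \tag{26}$$

Take $v=\sqrt\epsilon\,\Delta\,hKh\psi$. Since $\partial_\epsilon h=-gh$,

$$v'=\frac{\Delta}{\sqrt\epsilon}\Big[\big(\tfrac14-\epsilon g\big)hKh+hKh\big(\tfrac14-\epsilon g\big)\Big]\psi .$$

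With $w=\epsilon/D$ we have $0\le\epsilon g\le w$ and $dw=\Delta\,d\epsilon/D^2$. Equations (24) and (26) give

$$T\le\frac{\pi^2\nu^2}{\Delta}\int_0^1\max\big(\tfrac12,\,2w-\tfrac12\big)\,dw=\frac{3\pi^2\nu^2}{4\Delta}. \tag{27}$$

This proves (3). The argument applies to excited initial mesons as well.

To extract the leading term, apply (10) to $f=h\varphi_n$ and $\tilde f=hg\psi$. Here

$$(\mathcal H-\lambda_n)f=\epsilon\,hKh\varphi_n,\qquad (\mathcal H-\lambda_n)\tilde f=-h\psi+(\epsilon\,hKhg-\Delta\,h^2Kh)\psi .$$

The term $-h\psi$ reproduces the matrix element in (25). We obtain a second exact formula,

$$a_n=\Delta\Big\{B[h\varphi_n]\,B[hg\psi]-A[h\varphi_n]\,A[hg\psi]\Big\}+(\varphi_n,v_1), \tag{28}$$

$$v_1=\Delta\,hKh\,(\Delta\,hK-2\epsilon Kg)\,h\psi,\qquad \|v_1\|\le\frac{3\pi^2\nu}{\Delta D}.$$

### B. Sum rules for the couplings $B_n$

The first term of (28) will turn out to be proportional to $B_n$. We therefore need the distribution of $B_n^2$, uniformly in $m_q$. Define

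$$N(E)=\sum_{\lambda_n\le E}B_n^2,\qquad S(E)=\sum_{\lambda_n\le E}\eta_nB_n^2,\qquad J(E)=\sum_{\lambda_n\le E<\lambda_k}K_{kn}^2 .$$

Fix $E_0=r_1^2m_Q^2$ with $r_0<r_1<1$.

We start with a local bound. In (12) take $f=\sum B_n\varphi_n$, summed over levels of one parity with $\lambda_n\ge E_0$ and $|\lambda_n-E|\le1$. Then $B[f]=\|f\|^2$, and

$$\Big[1-\frac{(m_q+m)^2}{E_0}\Big]\|f\|^4\le(\pi^2+2\pi)\|f\|^2 .$$

Thus

$$N(E+1)-N(E)\le C\qquad(E\ge E_0). \tag{29}$$

Next, (13) and (14) give two exact sum rules:

$$\sum_{\lambda_n\le E}\big(B_n^2-Ec_n^2\big)=\sum_{\lambda_n\le E<\lambda_k}K_{kn}^2\,\frac{\lambda_k+\lambda_n-2E}{\lambda_k-\lambda_n}, \tag{30}$$

$$\tau(E)\equiv\sum_{\lambda_n\le E}\eta_n\big(B_n^2-\lambda_nc_n^2\big)=\sum_{\lambda_n\le E<\lambda_k}\eta_nK_{kn}^2 . \tag{31}$$

In each case $k$ initially runs over all levels. The summand is antisymmetric in $n$ and $k$, so pairs with both levels below $E$ cancel. Both right-hand sides are bounded in modulus by $J(E)$.

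Let $E\ge m_Q^2$. To estimate $J$, use $\sum_kK_{kn}^2\le B_n^2$ when $E-\lambda_n\le1$, and use (14) and (29) otherwise. This gives

$$J(E)\le C\sum_{\lambda_n\le E}\frac{B_n^2}{1+E-\lambda_n}\le C\ln E+C\,\frac{N(E)}{E}.$$

Since $\sum_nc_n^2=1$, Eq. (30) implies $N\le E+J$. Hence $N=O(E)$ and $J=O(\ln E)$.

Inserting $c_n$ from (13), the second sum rule becomes

$$(\lambda-m_q^2-m^2)\,dS=2mm_q\,dN+\lambda\,d\tau,\qquad \tau=O(\ln\lambda). \tag{32}$$

The first becomes

$$N(E)+E\int_E^\infty\frac{(m_q^2+m^2)\,dN+2mm_q\,dS}{\lambda^2}=E+O(\ln E).$$

By (29) and (32), the terms containing $m$ are $O(1)$. Put $N=E-m_q^2+\theta(E)$ and $I(E)=\int_E^\infty\theta\,d\lambda/\lambda^3$. Integration by parts gives

$$\Big(1-\frac{m_q^2}E\Big)\theta+2m_q^2E\,I=O(\ln E),\qquad\text{or}\qquad \frac{d}{dE}\,\frac{I}{(1-m_q^2/E)^2}=O\Big(\frac{\ln E}{E^3}\Big).$$

As $I(\infty)=0$, we get $I=O(E^{-2}\ln E)$, and then

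$$N(E)=E-m_q^2+O(\ln E). \tag{33}$$

Now let $W$ be a smooth decaying weight on $[s,\infty)$ with $W(s)=0$. Equations (32) and (33) allow the replacements

$$\sum B_n^2W(\lambda_n)\to\int W\,d\lambda,\qquad \sum\eta_nB_n^2W(\lambda_n)\to\int\frac{2mm_q}{\lambda-m_q^2}\,W\,d\lambda, \tag{34}$$

with errors at most $C\int(|W'|+|W|/\lambda)\ln\lambda\,d\lambda$.

### C. Expansion of the amplitudes

Call a contribution $b_n$ to $a_n$ *negligible* if it is a sum of terms of two types:

- $(\varphi_n,v(\epsilon_n))$ with $\|v\|+\|\epsilon v'\|\le C/(\Delta D)$;
- terms of order $B_n\,m_Q^{-5}d^{-3/2}$.

Apply (26) to $\sqrt\epsilon\,v$ for the first type and (29) for the second. In both cases

$$|b_n|\le Cm_Q^{-4},\qquad \sum_{\epsilon_n>0}\epsilon_nb_n^2\le Cm_Q^{-6}. \tag{35}$$

The term $(\varphi_n,v_1)$ is negligible, because $\epsilon\partial_\epsilon$ only inserts bounded factors $\epsilon g$. It remains to expand the four factors in (28).

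*Initial state.* For smooth $f$, Eq. (11) with $m_q\to m_Q$ gives

$$m_Q^2\int\frac ux f\psi+m^2\int\frac{f\psi}u=(s-m_Q^2)\int f\psi+(1,[\mathcal H,f]\psi). \tag{36}$$

The choices $f=1$ and $f=x$ yield

$$\int\frac ux\,\psi=O(m_Q^{-3/2}),\qquad \int u\psi=c\,(2\ell-\mu)+O(m_Q^{-2}). \tag{37}$$

Next choose $f=D^2xuh^2$, which satisfies $0\le f\le u/x$. Its commutator is

$$[\mathcal H,f]=D^2\big(D\,ghKh-\Delta\,hKh^2u\big).$$

By (24), $|(1,[\mathcal H,f]\psi)|\le2\pi\nu\sqrt{D/\Delta}$. Since $\psi>0$, Eqs. (36) and (37) imply

$$\int u^2(Dh)^2\psi\le Cm_Q^{-2}\sqrt d . \tag{38}$$

Now $Dh=1/(1-wu)$ with $w=e/d$. Therefore

$$(Dh)^2=1+2wu+O\big(u^2(Dh)^2\big),\qquad \frac{x(Dh)^2}{u}=\frac1u+(2w-1-w^2u)(Dh)^2 .$$

Integrate these against $\psi$, using (15), (37), (38) and $c=F/\sqrt{m_Q}$:

$$A[hg\psi]=\frac{m_qc}{D^2}\Big[1+\frac{2(2\ell-\mu)e}{d}+O\big(m_Q^{-3/2}\sqrt d\big)\Big],$$

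$$B[hg\psi]=\frac{m_Qc}{D^2}\Big[1+2\ell-\frac{2\mu\kappa}{d}+O\big(m_Q^{-3/2}\sqrt d\big)\Big]. \tag{39}$$

*Final state.* Take $z=-\Delta/\epsilon$, so that $\omega_z=\epsilon h$. Partial fractions and (16) give

$$A[h\varphi_n]=\frac{A_n-m_q\Phi_n}{\Delta},\qquad B[h\varphi_n]=\frac{B_n+m\Phi_n}{D},$$

$$\Phi_n=\frac\epsilon\Omega\Big[\frac{m_qA_n}{\Delta}+\frac{mB_n}{D}+\epsilon\,\big(\varphi_n,h\,(Kh)\big)\Big],\qquad \Omega=s+\frac{m_Q^2\epsilon}{\Delta}-\frac{m^2\epsilon}{D}.$$

The last term in $\Phi_n$ contributes negligibly to (28). Indeed, both quantities in (39) are $O(D^{-3/2})$, we have $\Omega\ge D/C$, and $\|h\,(Kh)\|\le\pi\Delta^{-3/2}D^{-1/2}$. The resulting vector has norm at most $Cm_Q\Delta^{-3/2}D^{-1}\le C/(\Delta D)$. The same bound holds after applying $\epsilon\partial_\epsilon$, since the integrands in (39) are positive.

The remaining terms are

$$A[h\varphi_n]\to\frac{B_n}{D}\Big[\eta_n\Big(1+e+\frac{2\ell\rho e}{d}\Big)-\frac{\mu re}{d}+O(m_Q^{-2}d)\Big],$$

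$$B[h\varphi_n]\to\frac{B_n}{D}\Big[1+\eta_n\frac{\mu re}{d}+O(m_Q^{-2})\Big]. \tag{40}$$

Substituting (39) and (40) into (28), we arrive at

$$a_n=\frac{\kappa c\,B_n}{m_Q^3d^3}\big(\tilde X-\eta_nr\,\tilde Y\big)+b_n, \tag{41}$$

where $b_n$ is negligible and, in terms of (21),

$$\tilde X=X+\frac{\mu\rho(1+e)}{d},\qquad \tilde Y=Y+\frac\mu d . \tag{42}$$

### D. Matching

The first term of (41) contributes $O(m_Q^{-3})$ to $T$. By (35) and the Cauchy–Schwarz inequality, dropping $b_n$ changes $T$ by $O(m_Q^{-9/2})$.

We sum the square of the first term with (34). The error is $O(m_Q^{-5}\ln m_Q)$. To the order needed, the parity-odd density is $2\mu r/d$. Thus

$$T=\frac{\kappa^2c^2}{m_Q^2}\int_0^\infty\frac{e\,de}{d^6}\Big[\tilde X^2+\rho\tilde Y^2-\frac{4\mu\rho}{d}\tilde X\tilde Y\Big]+O(m_Q^{-9/2}). \tag{43}$$

By (42), $\tilde X^2+\rho\tilde Y^2$ exceeds $X^2+\rho Y^2$ by $4\mu\rho(1+e)/d$ at first order. The last term in the bracket cancels this excess. Hence

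$$T=T_{\rm OPE}+O(m_Q^{-9/2}), \tag{44}$$

which completes the proof of (2).

For a heavy final quark, the agreement at order $1/m_Q^6$ depends on the small difference between the scalar and pseudoscalar spectral densities. It would fail if the terms proportional to $\eta_n$ were averaged to zero.

## V. Violations of local duality

### A. Levels near the kinematical boundary

The oscillations depend on individual levels. We show that, in any interval of fixed length around $s$, the parities alternate and

$$B_n^2=\sigma+o(1),\qquad \lambda_{n+1}-\lambda_n=\sigma+o(1),\qquad \sigma=\frac{\pi^2}{\kappa}. \tag{45}$$

For fixed quark masses these are the familiar asymptotic laws [1,13,14]. We need them also when $m_q$ grows with $m_Q$. It is enough to argue along subsequences, so we may assume that $\kappa$ converges and that $m_q$ converges or tends to infinity.

*Step 1: no probability remains at the endpoints.* Consider a level with $\lambda=\lambda_n=m_Q^2(1+o(1))$. We claim that, for fixed $\Xi$, the probability within $\Xi/\lambda$ of either endpoint tends to zero.

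Rescale by $\chi(t)=\lambda^{-1/2}\varphi_n(1-t/\lambda)$. By (6), these functions are bounded in $H^{1/2}$ on finite intervals. A subsequence converges locally in $L^2$. Its limit is square integrable, has finite energy, and solves

$$\frac{m^2}{t}\chi(t)+{\rm P}\!\!\int_0^\infty\frac{\chi(t)-\chi(t')}{(t-t')^2}\,dt'=\kappa\,\chi(t).$$

The self-adjoint operator on the left is homogeneous under dilations. If $\chi\neq0$, its dilations would be eigenfunctions for every positive eigenvalue, which is impossible in a separable Hilbert space. Hence $\chi=0$.

The same argument works at $x=0$ when $m_q$ is bounded. When $m_q\to\infty$, Eq. (6) bounds the probability there by $\Xi/m_q^2$.

*Step 2: the couplings.* Unitarity of the Hilbert transform on the line gives

$$(K\varphi_n,K\varphi_{n'})=\pi^2\delta_{nn'}-\int_{z\notin[0,1]}\Phi_n\Phi_{n'}\,dz . \tag{46}$$

We show that the integral tends to zero. Let $t$ be the distance from $z$ to the nearer endpoint, and $m_i$ the mass associated with that endpoint. Then $\lambda-V(z)\ge\lambda/C+m_i^2/t$.

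The first two terms in (16) therefore contribute $O(1/\lambda)$ to $\int\Phi_n^2$. The third is at most $\pi t^{-3/2}$, so it contributes $O(\xi^{-2})$ over the region $t>\xi/\lambda$.

For $t<\xi/\lambda$, split $\varphi_n$ into the part within $\Xi/\lambda$ of the endpoints and the rest. The first part contributes $o(1)$ by Step 1. The Cauchy transform of the rest is at most $\sqrt{\lambda/\Xi}$, so it contributes $O(\xi/\Xi)$.

Let $m_Q$, $\Xi$ and $\xi$ tend to infinity in that order. The integral in (46) vanishes, and (13) gives $B_n^2\to\sigma$.

*Step 3: the spacing.* Let $\lambda_*$ be the last level below $s$. By (33) it lies within $O(\ln m_Q)$ of $s$. Put $z_k=\lambda_k-\lambda_*$ and

$$\Pi_\eta(z)=\sum_{\eta_k=\eta}B_k^2\Big[\frac1{z_k-z}-\frac{z_k}{1+z_k^2}\Big].$$

By (29) and $N=O(E)$, a subsequence converges to functions $p_\eta(z)$. These functions and their derivatives are bounded by powers of $C[\ln(2+|z|)+1/|{\rm Im}\,z|]$. An entire function $f$ with such a bound is constant, by the mean value inequality for $\ln|f|$ and Liouville's theorem.

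Let $n\ne n'$ be levels of parity $-\eta$ with $z_n,z_{n'}$ bounded. Equations (13), (14) and (46) give

$$4\Pi_\eta'(z_n)=\frac{\|K\varphi_n\|^2}{B_n^2}\to\kappa,\qquad 4\Pi_\eta''(z_n)=\frac{c_n^2}{B_n^2}\to0,$$

$$4\,\frac{\Pi_\eta(z_n)-\Pi_\eta(z_{n'})}{z_n-z_{n'}}=\frac{(K\varphi_n,K\varphi_{n'})}{B_nB_{n'}}\to0 . \tag{47}$$

The first relation keeps levels of opposite parity apart, and shows that both parities survive in the limit. Together with the third, it keeps levels of equal parity apart. Thus $p_\pm$ are meromorphic, with simple poles of residue $-\sigma$.

By the third relation we can add constants so that each of $p_\pm$ vanishes at all poles of the other. Their product is then entire, hence constant. Evaluation at a pole gives $p_+p_-=-\sigma\kappa/4$.

The second relation now shows that $p_+=\sigma/(z_n-z)+O(z-z_n)$ at each of its poles. So $p_+'-p_+^2/\sigma$ is entire, hence constant. Evaluation at a zero of $p_+$ gives

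$$p_+'=\frac{p_+^2}{\sigma}+\frac\kappa4,\qquad p_+=\frac\pi2\tan\frac{\pi(z-z_0)}{2\sigma}.$$

The poles of $p_+$ are the pseudoscalar levels and its zeros are the scalar levels. They alternate with spacing $\sigma$. In particular $s-\lambda_*$ is bounded, and (45) follows.

### B. The oscillating term

Vary $m_Q$ at fixed $m_q$ and $m$, so that $s$ covers a window $|s-s_0|\le L$. The length $L$ is arbitrary but fixed as $s_0\to\infty$. Rewrite (7) as

$$\frac\Gamma{\Gamma_Q}=\frac{m_Q}{M\Delta}\sum_{\lambda_n\le s_0+L}(s-\lambda_n)a_n^2+\frac{m_Q}{M\Delta}\sum_{s<\lambda_n\le s_0+L}(\lambda_n-s)a_n^2 . \tag{48}$$

We first show that the first term is smooth on the scale $m_Q^2$. The Hamiltonian of the initial meson, minus $m_Q^2$, is the sum of $m_Q^2u/x$ and a positive operator independent of $m_Q$. The change $m_Q^2\to m_Q^2(1+\zeta)$ perturbs it with relative form bound $|\zeta|$. The ratio of its two lowest eigenvalues stays away from one.

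By analytic perturbation theory [15], the rank-one projector on $\psi$ is then analytic and bounded for $|\zeta|<\zeta_0$, with $\zeta_0$ independent of $m_Q$. In that disk $\sum|a_n^2|\le C$ and $s=m_Q^2(1+\zeta)+O(m_Q)$.

The first term in (48) is therefore analytic and bounded for $|s-s_0|<m_Q^2/C$. By Cauchy's estimate, it differs in our window from a quartic polynomial in $s$ by $O(m_Q^{-10})$.

The second term contains a bounded number of levels, all with $e\to0$. For them, (35), (41) and (45) give

$$a_n^2=\frac{\sigma F^2}{\kappa^4m_Q^7}\big[(1-\eta_nr)^2+o(1)\big]. \tag{49}$$

Levels of one parity have spacing $2\sigma+o(1)$. The sum $\sum(\lambda_n-s)$ over them is continuous and piecewise linear, and its slope jumps by one at each level. Up to $o(1)$, it equals $\sigma[x_\eta(1-x_\eta)-\frac16]$ plus a quadratic polynomial. Collecting the factors,

$$\frac{\Gamma}{\Gamma_Q}=(\text{quartic polynomial in }s)+\frac{\Gamma^{\rm osc}}{\Gamma_Q}+o(m_Q^{-9}), \tag{50}$$

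uniformly in the window, with $\Gamma^{\rm osc}$ given by (4).

At fixed light masses, any truncated expansion in powers and logarithms of $m_Q$ is itself a quartic polynomial in this window, up to $o(m_Q^{-9})$. The function (4) has kinks and stays a finite relative distance from all such polynomials. Hence no truncated OPE can reproduce $\Gamma/\Gamma_Q$ with error $o(m_Q^{-9})$.

## VI. Comments on the literature

For a light final quark, the two terms in (4) combine into

$$\frac{\Gamma^{\rm osc}}{\Gamma_Q}=\frac{\pi^4\beta^8F^2}{2m_Q^9}\Big[x(1-x)-\frac16\Big], \tag{51}$$

where $x$ is the fractional position between neighboring levels. This confirms the power and the shape proposed in [3]. The normalization is $F^2/12\beta$ times that of their model. For $m=0.56\beta$, Ref. [6] finds $F\simeq2.03\sqrt\beta$ in the static limit, so the factor is about $1/3$.

The smooth term is $\beta^4F^2/20m_Q^5$, about a tenth of the model value. The two factors differ because the model took $\Gamma_n\propto(M^2-M_n^2)/M_n^8$. For light quarks and $M_n$ of order $M$, Eq. (41) gives $(M^2-M_n^2)/M_n^{12}$.

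For a heavy final quark, the scalar and pseudoscalar thresholds have weights $(1+r)^2$ and $(1-r)^2$. The period in $M^2$ is then two level spacings, $2\pi^2\beta^2/(1-\rho)$.

Lebed and Uraltsev observed numerically that duality sets in very early [6]. For $m_Q=10\beta$, $m_q=3\beta$ and their value $M\simeq11.3\beta$, the right-hand side of (3) is about $10^{-3}$. Agreement at that level thus follows without calculating any final state.

The commutator method is closest to that of Burkardt and Uraltsev [5], who used (10) for transitions between static mesons. Equations (25) and (28) extend it to two different quark masses and finite recoil. Their result also provides a check. Take the formal limit $r\to1$ in (41), with small recoil velocity $1-r$. For scalar states it gives

$$|a_n|=(1-r)\,\frac{\beta^2F\,|F_n|}{2(\Lambda_n-\Lambda)^3},$$

where $F_n$ and $\Lambda_n$ refer to the final meson. This agrees with Eq. (50) of [5].

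The leading density in (33) goes back to [13]; see also [4]. Higher corrections to the spectrum and the couplings at fixed quark masses are studied in [14,16]. The sum rules (30) and (31) supply an error bound uniform in $m_q$, without assuming the OPE.

The mismatch reported in [9] comes from a product of two contributions that alternate in sign with $n$. Such products are present in (43), and there they are reproduced by local operators. This settles the matter for the total width through order $1/m_Q^6$. We have not reexamined deep inelastic scattering.

## VII. Discussion and conclusions

The match between the OPE and hadronic saturation now includes the first two orders generated by operators other than $\bar QQ$. It holds as a function of $m_q/m_Q$. The oscillation at the scale of the level spacing is known at leading order, and the same decay constant fixes both it and the four-fermion term.

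Three limitations remain. We have not calculated the smooth terms of orders $1/m_Q^7$ to $1/m_Q^9$. Equation (50) concerns windows of fixed length in $M^2$, so slower variations are controlled only by the error in (2). Finally, the weak current creates a massless pair throughout, so the threshold singularities that occur for massive pairs [2,3] are outside this analysis.
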